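\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Exp}[2]{\ensuremath{\exp_{#1}\!{#2}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\Sym}{Sym}
\def\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{cartan}{Cartan's theorem}
\renewcommand{\thesubsection}{\arabic{subsection}}

\begin{document}

\title[Optimal connectivity of finite subset spaces]
{Optimal connectivity of finite subset spaces of cell complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{55R80 (54B20 55Q52 55S15)}
\keywords{Finite subset spaces, Ran spaces, connectivity, symmetric products,
Koszul complexes}

\begin{abstract}
Let \Exp{k}{X}\ denote the space of non-empty subsets of $X$ with at most $k$
points. Tuffley conjectured, and Mostovoy and Sadykov proved, that \Exp{k}{X}\
is $(k+m-2)$--connected when $X$ is an $m$--connected cell complex. We find
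the best possible bound for every $k$ and $m$. It is given by an explicit
formula involving digit sums in prime bases. For $m\geq1$ it equals $k+m-2$
only when $k/2$ is $1$ or a prime power, it exceeds $k+m-2$ by arbitrarily
large amounts, and it is the exact connectivity of \Exp{k}{X}\ for every finite
$m$--connected $X$ whose $(m+1)$st Betti number is at least $\log_2k$. The
same method gives all the mod $2$ Betti numbers of \Exp{k}{X}\ for every
connected finite complex, and all the mod $p$ Betti numbers for spheres and
other suspensions.
\end{abstract}

\maketitle

\subsection{Introduction}

For a space $X$ write \Exp{k}{X}\ for the set of non-empty subsets of $X$
having at most $k$ points, with the quotient topology coming from the map that
takes a point of $X^k$ to the set of its coordinates. This is the $k$th finite
subset space of $X$. Maps and homotopies act on subsets by taking images, so
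its homotopy type is determined by that of $X$.

Tuffley~\cite{tuffley04} proved that \Exp{k}{X}\ is $(k-2)$--connected for
every connected cell complex, and $(k-1)$--connected for every simply connected
one, and he conjectured the bound $k+m-2$ for $m$--connected complexes. After
work on $k=3$ and $4$ by Kallel and Sjerve~\cite{ks09}, F\'elix and
Tanr\'e~\cite{ft10} and Taamallah~\cite{taamallah11}, the conjecture was proved
by Mostovoy and Sadykov~\cite{ms12}. As far as we know theirs has remained the
best general bound. We show that for $m\geq1$ it is rarely sharp, and replace
it by one that always is.

Throughout, $1$ counts as a power of every prime, and $s_p(n)$ is the sum of
the base $p$ digits of $n$. Given a prime $p$ and a power $q\leq k$ of $p$,
write
\[
\lfloor k/q\rfloor=a+2n,\qquad a\in\{1,2\},\quad n\geq0,
\]
and put
\[
\nu_{p,q}(k,m)=a(2q-1)+2qn+m\bigl(a+s_p(n)\bigr).
\]
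Let $\nu_p(k,m)$ be the least of these numbers as $q$ varies, and for $k\geq2$
define
\[
c(k,m)=\min_{p}\,\min\bigl\{\nu_p(k-1,m),\,\nu_p(k,m)\bigr\}-1 .
\]
Only the primes $p\leq k$ need be considered, since a larger prime allows only
$q=1$, and then does no better than $p=2$.

\begin{theorem}
\label{main.th}
Let $k\geq2$ and $m\geq0$. If $X$ is an $m$--connected cell complex then
\Exp{k}{X}\ is $c(k,m)$--connected, and for no $k$ and $m$ can $c(k,m)$ be
replaced by a larger number. In fact, if $m\geq1$ then
\[
\pi_{c(k,m)+1}(\Exp{k}{X})\neq0
\]
for every $m$--connected $X$ of finite type such that $H_{m+1}(X)$ has rank at
least $\log_2k$.
\end{theorem}

Here finite type means that each homology group is finitely generated. We have
$c(k,0)=k-2$, while for $m\geq1$ the first values are
\[
\begin{array}{c|cccccc}
k & 2 & 3,4 & 5,6 & 7,8 & 9,10 & 11,12\\ \hline
c(k,m) & m & m+2 & m+4 & m+6 & m+8 & \min\{m+12,\,2m+10\}
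\end{array}
\]
When $m$ is large compared with $k$ the formula reduces to $2q+m-2$, where $q$
is the least prime power with $2q\geq k$.

Theorem~\ref{main.th} is proved in section~\ref{proof.sec}. In
section~\ref{discuss.sec} we estimate $c(k,m)$, and then use the proof to
calculate homology in all dimensions. For spheres this extends work of
Tuffley~\cite{surfaces03} on $S^2$ and of Mostovoy~\cite{mostovoy26}, who found
the rational homology of \Exp{k}{S^d}\ and its integral homology in the top $d$
dimensions.

\subsection{Proof of Theorem~\ref{main.th}}
\label{proof.sec}

We begin with two reductions. First, $k\leq(a+2n+1)q-1$, and $a(2q-1)+2qn$
exceeds this upper bound by $(a-1)(q-1)\geq0$. Hence
\begin{equation}
\label{basic.eq}
\nu_{p,q}(k,m)\geq k+m\bigl(a+s_p(n)\bigr),\quad\mbox{with equality if $q=1$.}
\end{equation}
In particular $c(k,0)=k-2$, so the connectivity bound for $m=0$
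is~\cite[Theorem~1]{tuffley04}.

Second, we may work with simplicial sets. Applying $\exp_k$ in each dimension
to a finite simplicial set $X$ gives a simplicial set with realisation
$\exp_k|X|$; see~\cite[section~3]{ms12}. By~\cite[Corollary~1]{tuffley04},
compact subsets of the finite subset space of a cell complex come from finite
subcomplexes, so $|\Exp{k}{X}|\to\exp_k|X|$ is a weak equivalence for infinite
$X$ too. From now on $X$ is a pointed simplicial set. If it is $m$--connected
we take it to have just one simplex in each dimension up to $m$, as we may up
to homotopy. Its finite subcomplexes are then $m$--connected also, and
\Exp{k}{X}\ is simply connected if $m\geq1$. By the Hurewicz theorem, our task
is to locate the first non-zero homology group.

We shall replace the chains on \Exp{k}{X}\ by a Koszul complex, split an
approximation to this complex into two-term pieces, and find the lowest piece
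that contributes to homology.

\subsubsection*{A Koszul complex}

Let $R$ be $\Z$ or a field. Let $U$ and $V$ be simplicial $R$--modules, free in
each dimension, and let $f\co U\to V\oplus\Sym^2V$ be a simplicial linear map.
Symmetric, exterior and tensor products are formed dimension by dimension. Give
\[
K(f)=\Sym V\otimes\Lambda U
\]
the Koszul differential
\[
g\otimes u_1\wedge\cdots\wedge u_j\mapsto
\sum_r(-1)^{r-1}gf(u_r)\otimes
u_1\wedge\cdots\wedge\widehat{u_r}\wedge\cdots\wedge u_j .
\]
This is a chain complex of simplicial modules. We use the same symbol for the
total complex of its normalised chains, in which an $r$--simplex of
$\Sym^iV\otimes\Lambda^jU$ has dimension $r+j$. We say that this summand has
\[
\mbox{\emph{order} $i+j$,}\qquad\mbox{\emph{weight} $i+2j$,}\qquad
\mbox{\emph{level} $j$.}
\]
The summands of weights $1,\ldots,k$ form a subcomplex $K_k(f)$. When $U=V$ and
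$f$ is the identity we write $L(V)$ and $L_k(V)$ for $K(f)$ and $K_k(f)$. The
differential of $L(V)$ preserves order, and the part of each positive order is
acyclic, by exactness of the classical Koszul complex.

Let $M=R[X]/R[*]$, so that $\pi_*M=\widetilde H_*(X;R)$, and let
$\phi\co M\to\Sym^2M$ be the linear map taking each simplex of $X$ to its
square. It factors through the map $M\to M\otimes M$ induced by the reduced
diagonal $X\to X\wedge X$.

\begin{lemma}
\label{model.lem}
For $k\geq1$ we have
\[
\widetilde H_*(\Exp{k}{X};R)\cong
H_*(K_k(1-\phi))\oplus H_*(K_{k-1}(1-\phi)).
\]
\end{lemma}

The idea of presenting compactified configuration spaces as the derived
quotient of the symmetric powers by the relation $x^2=0$ is due to
Randal-Williams~\cite{rw23}. The second half of the proof below is a filtered
version of that idea, for the relation $x^2=x$. The complex $K_2(1-\phi)$ is in
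essence the one used by Kallel and Sjerve~\cite[section~5]{ks09} for subsets of
size at most three containing a basepoint.

\begin{proof}
We make natural constructions on a pointed set $S$, and then apply them to $X$
in each dimension. Let
\[
B=R[t_x:x\in S]/(t_x^2-t_x),\qquad A=R[u_x:x\in S]/(u_*,\,u_x^2-u_x),
\]
and let $B_k$ and $A_k$ be the images of the polynomials of degree at most $k$.
Write $t_\alpha=\prod_{x\in\alpha}t_x$, and similarly for other letters. Then
$B_k$ is free on the $t_\alpha$ with $\alpha\subseteq S$ and $|\alpha|\leq k$,
and $A_k$ is free on the $u_\alpha$ with $*\notin\alpha$ and $|\alpha|\leq k$.

Put $\epsilon=1-2t_*$ and $v_x=t_x-t_*$. These satisfy $\epsilon^2=1$,
$t_*\epsilon=-t_*$ and $v_x^2=\epsilon v_x$, so there is a natural ring map
$\theta\co A\to B$ with $\theta(u_x)=\epsilon v_x$. We claim that
\begin{equation}
\label{split.eq}
A_k\oplus A_{k-1}\to B_k,\qquad
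(g,g')\mapsto\epsilon^k\theta(g)+t_*\theta(g')
\end{equation}
is an isomorphism. By a triangular change of basis, $B_k$ is free on the
$v_\alpha$ with $|\alpha|\leq k$ and the $t_*v_\alpha$ with $|\alpha|\leq k-1$,
where $*\notin\alpha$. Now $t_*\theta(u_\alpha)=\pm t_*v_\alpha$. Moreover
$\epsilon^k\theta(u_\alpha)=\epsilon^{k-|\alpha|}v_\alpha$ is either $v_\alpha$
or $v_\alpha-2t_*v_\alpha$, and is $v_\alpha$ when $|\alpha|=k$. This proves
the claim.

Pass in~\eqref{split.eq} to the kernels of the maps induced by $S\to\{*\}$. On
the right we get the combinations of elements of \Exp{k}{S}\ with coefficient
sum zero. On the left we get $\bar A_k\oplus\bar A_{k-1}$, where $\bar A_k$ is
spanned by the $u_\alpha$ with $1\leq|\alpha|\leq k$. It therefore suffices to
show that, for each $S$, the natural map $K_k(1-\phi)\to\bar A_k$ given on
level zero by $x\mapsto u_x$ is a resolution. Filter $K(1-\phi)$ by weight and
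$A$ by degree. The associated graded of $K(1-\phi)$ is the tensor product over
$x\neq*$ of the complexes $R[x]\to R[x]$ given by multiplication by $-x^2$.
This resolves $\bigotimes R[x]/(x^2)$, which is the associated graded of $A$.
The result follows by induction on $k$.
\end{proof}

\begin{lemma}
\label{homotopy.lem}
Let $f\co U\to V\oplus\Sym^2V$ and $f'\co U'\to V'\oplus\Sym^2V'$ be as above.
Suppose that $\sigma\co U\to U'$ and $\tau\co V\to V'$ are homotopy
equivalences of simplicial modules, and that $(\tau\oplus\Sym^2\tau)f$ is
homotopic to $f'\sigma$. Then $K_k(f)$ and $K_k(f')$ have isomorphic homology.
\end{lemma}

\begin{proof}
Suppose first that the two maps are equal. Then $(\sigma,\tau)$ induces a chain
map $K_k(f)\to K_k(f')$. Functors applied dimension by dimension preserve
simplicial homotopies~\cite{dold58}, so this is a homotopy equivalence on each
$\Sym^iV\otimes\Lambda^jU$. Filtering by level shows that it is a
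quasi-isomorphism. In general let
$F\co U\otimes R[\Delta^1]\to V'\oplus\Sym^2V'$ be a homotopy, and let
$\iota_0,\iota_1$ be the inclusions of the two ends. The first case applies to
the maps
\[
K_k(f)\to K_k(F)\leftarrow K_k(f'\sigma)\to K_k(f')
\]
induced by $(\iota_0,\tau)$, $(\iota_1,1)$ and $(\sigma,1)$.
\end{proof}

The term $\phi$ raises order by one. Thus order gives a finite decreasing
filtration of $K_k(1-\phi)$ with associated graded $L_k(M)$, and we turn to the
homology of the latter.

\subsubsection*{Splitting into pairs}

Fix a prime $p$, let $R=\F_p$, and let $V$ be a simplicial vector space with
$\pi_0V=0$ and each $\pi_dV$ finite dimensional. The algebra
$H=\pi_*\Sym V$ is graded by dimension and by order. Its structure is given by
Cartan's calculation of the homology of $K(\Z,d)$~\cite{cartan55}; for the
identification with symmetric powers and the grading by order
see~\cite{dp61,milgram69,touze14}. We state the result in recursive form. Let
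$\Gamma_1$ be the list with the single entry $(1,1)$, and form $\Gamma_{d+1}$
by replacing each entry $(\delta,q)$ of $\Gamma_d$ with
\[
\begin{array}{ll}
(p^i(\delta+1),\,p^iq)\mbox{ for all $i\geq0$,} & \mbox{if $\delta$ is odd;}\\[2pt]
(\delta+1,\,q)\mbox{ and }(p^i(p\delta+2),\,p^{i+1}q)\mbox{ for all $i\geq0$,}
 & \mbox{if $\delta$ is even.}
\end{array}
\]

\begin{cartan}
The algebra $H$ is a graded tensor product of algebras $\F_p[x]/(x^h)$, where
$h=2$ if $x$ has odd dimension and $h=p$ if $x$ has even dimension. Each
element of a basis of $\pi_dV$ contributes one generator $x$, of dimension
$\delta$ and order $q$, for each entry $(\delta,q)$ of $\Gamma_d$.
\end{cartan}

Induction on $d$ shows that in each entry of $\Gamma_d$ the order $q$ is a
power of $p$ and
\begin{equation}
\label{cartan.eq}
\delta\geq2q+d-2 .
\end{equation}
If $d\geq2$ then equality occurs for every power $q$ of $p$, because
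$\Gamma_2$ consists of the entries $(2q,q)$, and $(\delta,q)$ always gives rise
to $(\delta+1,q)$.

For each generator $x$ introduce symbols $y$ and $z$, graded as follows:
\[
\begin{array}{c|ccc}
 & x & y & z\\ \hline
\mbox{dimension} & \delta & \delta+1 & h\delta+2\\
\mbox{order} & q & q & hq\\
\mbox{weight} & q & 2q & 2hq
\end{array}
\]
As before, level is weight minus order. Let $P(x)$ have as basis the monomials
$x^iy^ez^j$ with $0\leq i<h$, $e\in\{0,1\}$ and $j\geq0$, with differential
\begin{equation}
\label{pairs.eq}
x^iyz^j\mapsto x^{i+1}z^j\quad(i\leq h-2),\qquad
z^{j+1}\mapsto x^{h-1}yz^j,
\end{equation}
all other monomials being cycles. This is the usual periodic resolution of
$\F_p$ over $\F_p[x]/(x^h)$. Let $P$ be the tensor product of the $P(x)$. It is
a differential $H$--module, free on the monomials in the symbols $y$ and $z$,
and acyclic in positive orders. Let $P_k$ be its part of weights $1,\ldots,k$.

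\begin{lemma}
\label{resolution.lem}
There is a quasi-isomorphism $P_k\to L_k(V)$.
\end{lemma}

\begin{proof}
Under the shuffle product the normalised chains of $\Sym V$ form a graded
commutative algebra, over which $L(V)$ is a differential module. Represent each
generator $x$ by a cycle of the same order. The $h$th power of this cycle is
zero. This follows from graded commutativity if $p$ and $\delta$ are odd.
Otherwise $h=p$, and cyclic permutation of the factors divides the shuffles
into orbits of size $p$, the terms in each orbit being equal. So our choices
define an algebra map from $H$ to the normalised chains inducing the identity
on homology, and $L(V)$ becomes a differential $H$--module.

Define an $H$--linear chain map $\rho\co P\to L(V)$ by $\rho(1)=1$ and
induction on the order of the free generators. If $e$ is such a generator of
positive order then $\partial e$ involves only free generators of smaller
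order, so $\rho(\partial e)$ is already defined. It is a cycle of positive
order, and we take $\rho(e)$ to be a chain of the same order bounding it. The
level of $\rho(e)$ is at most its order, which is the level of $e$, and
multiplication by $H$ preserves level. Hence $\rho$ respects the increasing
filtrations by level.

We show by induction on $j$ that $\rho$ is a quasi-isomorphism on the graded
pieces of level $j$. On both sides the homology of this piece is the free
$H$--module on its part of order $j$: for $P$ the piece has zero differential,
and for $L(V)$ its homology is $H\otimes\pi_{*-j}\Lambda^jV$, by the
Eilenberg--Zilber theorem. So it is enough to consider order $j$. In that order
$\rho$ is a quasi-isomorphism, both sides being acyclic or, if $j=0$, equal to
$\F_p$. No level above $j$ occurs there, and the levels below $j$ are covered
by the inductive hypothesis, so the five lemma completes the step.

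Finally, in order $r$ the condition that weight be at most $k$ says that level
is at most $k-r$. The lemma follows.
\end{proof}

By a \emph{pair} we mean a complex with basis a \emph{source} $b$ and a
\emph{target} $\partial b$, filtered by assigning a weight to each. Its
\emph{length} is the weight of the source minus that of the target, and it is
\emph{alive at $k$} if the target has weight at most $k$ and the source has
weight greater than $k$. These are the bars of persistent homology.
By~\eqref{pairs.eq}, $P(x)$ is the sum of $\F_p\cdot1$ and pairs of lengths $q$
and $(h-1)q$.

If pairs with sources $b_1$ and $b_2$ have lengths $\ell_1\leq\ell_2$, then
their tensor product is the filtered direct sum of two pairs of length
$\ell_1$, with sources $b_1\otimes b_2$ and $b_1\otimes\partial b_2$. Indeed,
$b_1\otimes\partial b_2$ has weight at most that of $\partial b_1\otimes b_2$,
so we may replace the latter basis element by $\partial(b_1\otimes b_2)$.
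Iterating, we obtain the following description of $P$.

\begin{lemma}
\label{pairs.lem}
As a filtered complex $P$ is the direct sum of $\F_p\cdot1$ and pairs. These
arise by choosing pairs $B_1,\ldots,B_r$ in finitely many distinct factors
$P(x)$, numbered once and for all so that $B_1$ is a shortest one. Each choice
gives $2^{r-1}$ pairs of the same length as $B_1$, with sources
$b_1c_2\cdots c_r$, where $b_1$ is the source of $B_1$ and $c_i$ is the source
or target of $B_i$. The targets of the pairs alive at $k$ form a basis of
$H_*(P_k)\cong H_*(L_k(V))$. \qed
\end{lemma}

\subsubsection*{The lowest pair}

Now let $m\geq1$. To keep track of the letters in a monomial we use
\emph{atoms}. An atom has a \emph{size} $q$, which is a power of $p$, and is
either
\begin{itemize}
\item \emph{light}, with weight $q$ and cost $2q+m-1$, or
\item \emph{heavy}, with weight $2q$ and cost $2q+m$.
\end{itemize}
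Every atom costs at least $2$. A \emph{$k$--pattern} is a finite multiset of
atoms which contains a light atom of the smallest size $q$ that occurs, and
whose total weight $w$ satisfies $w\leq k<w+q$. Since $q$ divides $w$, the last
condition says that $w=q\lfloor k/q\rfloor$.

For each $q\leq k$ there is a \emph{standard} $k$--pattern. Writing
$\lfloor k/q\rfloor=a+2n$ as before, and $n=\sum n_ip^i$ in base $p$, it
consists of $a$ light atoms of size $q$ and $n_i$ heavy atoms of size $p^iq$
for each $i$. It has $a+s_p(n)$ atoms, and its total cost is $\nu_{p,q}(k,m)$.

\begin{lemma}
\label{pattern.lem}
Every $k$--pattern costs at least $\nu_p(k,m)$.
\end{lemma}

\begin{proof}
Among the cheapest $k$--patterns take one whose smallest size $q$ is as large
as possible, and mark one of its light atoms of size $q$. We show that this
pattern is standard.

Suppose that it contains a light atom $\lambda$ of size $q'>q$. Let $S$ be the
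multiset of its atoms of size less than $q'$, and let $w_S$ be the weight of
$S$, a positive multiple of $q$. There are three cases.
\begin{enumerate}
\item
If $w_S<q'$ then $w_S+q\leq q'$, so deleting $S$ leaves a cheaper
$k$--pattern, with smallest size $q'$.
\item
If $w_S=q'$ then we may replace $S$ by a second copy of $\lambda$, or $\lambda$
by a second copy of $S$. Both results are $k$--patterns, and the average of
their costs is the original cost. The first has smallest size $q'$, so it costs
strictly more than the original, by the choice of $q$. The second therefore
costs strictly less.
\item
If $w_S>q'$, list the atoms of $S$ by decreasing size with the marked one last,
and regard each heavy atom as two consecutive pieces of equal weight and each
light atom as one piece. The weight of each piece divides both $q'$ and the
total weight before it, so some initial segment has weight exactly $q'$. Remove
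this segment and make $\lambda$ heavy. This deletes the first atom of $S$,
whose weight is at most $q'$, and perhaps others, and it may turn one heavy
atom into a light one. The marked atom remains and the total weight is
unchanged, so we have a $k$--pattern. We have saved at least $2$ and spent $1$.
\end{enumerate}
Each case is a contradiction, so all the light atoms have size $q$. There are
at most two of them, since merging two unmarked ones into a heavy atom would
save $2q+m-2>0$. There are at most $p-1$ heavy atoms of each size, since
merging $p$ of them into one of the next size would save $(p-1)m>0$. The
pattern is therefore standard.
\end{proof}

\begin{lemma}
\label{lowest.lem}
Suppose that $m\geq1$ and $\pi_dV=0$ for $d\leq m$. If one of the pairs in
Lemma~\ref{pairs.lem} is alive at $k$, then its target has dimension at least
$\nu_p(k,m)$. If moreover one of the factors $P(x)$ involved comes from
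$\pi_dV$ with $d\geq m+3$, then the target has dimension at least
$\nu_p(k,m)+2$.
\end{lemma}

\begin{proof}
Let the pair have length $\ell$ and source $b=b_1c_2\cdots c_r$ of weight $W$,
so that $W-\ell\leq k<W$. We shall find a multiset of atoms costing at most
$\dim b$, which contains a heavy atom of its smallest size $q$, and whose
weight $W'$ satisfies $W'-q\leq k<W'$. Making that atom light then gives a
$k$--pattern costing at most $\dim b-1$, and Lemma~\ref{pattern.lem} gives the
first assertion.

A generator $x$ of order $q'$ has dimension $\delta\geq2q'+m-1$,
by~\eqref{cartan.eq}. As $m\geq1$ it follows that
\begin{equation}
\label{long.eq}
p\delta+1\geq2pq'+m .
\end{equation}
Assign to the letter $x$ a light atom of size $q'$, and to $y$ a heavy atom of
size $q'$. Assign to $z$ two heavy atoms of size $q'$ if $h=2$, and one heavy
atom of size $pq'$ if $h>2$. In every case the weight assigned is that of the
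letter, and the cost is at most its dimension.

Suppose first that $\ell$ is a power $q$ of $p$. Then $B_1$ belongs to a
generator of order $q$, and either it is of the first kind in~\eqref{pairs.eq}
or $h=2$. Either way $b_1$ is assigned a heavy atom of size $q$. A generator of
order less than $q$ has only pairs of length at most $(p-1)q/p<\ell$, so none
is involved in $b$. The atoms assigned to the letters of $b$ are thus as
required, with $W'=W$.

Otherwise $p$ is odd, $\ell=(p-1)q/p$ for a power $q\geq p$ of $p$, and $b_1$
is a positive power of the letter $z$ of a generator with order $q/p$ and
$h=p$. Again $b_1$ is assigned a heavy atom of size $q$. Since $B_i$ has length
at least $\ell$, each $c_i$ either belongs to a generator of order at least
$q$, or has the form $z^j$ or $x^{p-1}yz^j$ for a generator with order $q/p$
and $h=p$. Set aside the blocks $x^{p-1}y$ arising in the last way, and suppose
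there are $J$ of them. The other letters are assigned atoms of size at least
$q$, whose total weight $W_0$ is a multiple of $q$.

Each block has weight $q+q/p$, and by~\eqref{long.eq} it has dimension at least
$2q+m$. We can therefore afford to assign to it a single atom of size $q$,
light or heavy as we please. In this way we can obtain as total weight any
multiple of $q$ in the interval $[W_0+Jq,\,W_0+2Jq]$. This interval contains
$W$, so it contains $q\lfloor W/q\rfloor$ and $q\lceil W/q\rceil$. Since
$W-q<k<W$, the least multiple of $q$ greater than $k$ is one of these two
numbers, and we take it for $W'$.

For the second assertion, a generator coming from $\pi_dV$ with $d\geq m+3$ has
$\delta\geq2q'+m+1$. The dimension of each of its letters or blocks then
exceeds the assigned cost by at least $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.th}: the bound]
We may assume that $m\geq1$. Homology commutes with the direct limit over
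finite subcomplexes, so we may also assume that $X$ is finite. Take $R=\F_p$.
By Lemmas~\ref{pairs.lem} and~\ref{lowest.lem}, $L_j(M)$ has no homology below
dimension $\nu_p(j,m)$, and filtering by order shows that the same holds for
$K_j(1-\phi)$. Taking $j=k-1$ and $j=k$, Lemma~\ref{model.lem} gives
$\widetilde H_i(\Exp{k}{X};\F_p)=0$ for $i\leq c(k,m)$. This holds for every
$p$, and the integral homology groups are finitely generated, so they vanish in
the same range. As \Exp{k}{X}\ is simply connected it is $c(k,m)$--connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.th}: sharpness]
Let $m\geq1$ and let $X$ be as in the last sentence of the theorem, for example
a wedge of $\lceil\log_2k\rceil$ spheres of dimension $m+1$. Put
$\nu=c(k,m)+1$, and choose $j\in\{k-1,k\}$, $p$ and $q$ with
$\nu_{p,q}(j,m)=\nu$. By Lemma~\ref{model.lem} it suffices to show that
$H_\nu(K_j(1-\phi))\neq0$ for $R=\F_p$.

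Let $g$ be the number of atoms in the corresponding standard $j$--pattern.
By~\eqref{basic.eq}, and the inequality $a+s_2(n)\leq1+\log_2(a+2n)$,
\begin{equation}
\label{log.eq}
k-1+mg\leq\nu\leq\nu_{2,1}(k-1,m)\leq k-1+m\bigl(1+\log_2(k-1)\bigr).
\end{equation}
Hence $g\leq\lceil\log_2k\rceil\leq\dim\pi_{m+1}M$.

Over a field, a simplicial module is determined up to homotopy by its homotopy
groups, and a map by its effect on them. So $M$ is homotopy equivalent to a sum
$V=V'\oplus V''$, where $V'$ has homotopy only in dimensions $m+1$ and $m+2$,
and $V''$ only in higher dimensions. Let $\psi\co V\to\Sym^2V$ correspond to
$\phi$. It factors through $V\otimes V$, which has no homotopy below dimension
$2m+2>m+2$, so after a homotopy we may suppose that $\psi$ vanishes on $V'$. By
Lemma~\ref{homotopy.lem} we may replace $K_j(1-\phi)$ by $K_j(1-\psi)$, which
contains $L_j(V')$ as a subcomplex.

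Filtering the quotient by order gives the associated graded $L_j(V)/L_j(V')$.
Since $L_j(V')$ is a retract of $L_j(V)$, the Betti numbers of this complex
count the pairs alive at $j$ that involve a generator coming from $V''$. By
Lemma~\ref{lowest.lem} they vanish in dimensions up to $\nu+1$. Consequently
\[
H_\nu(K_j(1-\psi))\cong H_\nu(L_j(V')).
\]
Let the atoms of the standard pattern have sizes $q_1,\ldots,q_g$, the first
being light of size $q$. Using $g$ different basis elements of $\pi_{m+1}V'$
and the case of equality in~\eqref{cartan.eq}, choose distinct generators $x_i$
of order $q_i$ and dimension $2q_i+m-1$. In Lemma~\ref{pairs.lem} let $B_i$ be
the pair $y_i\mapsto x_i$, and for $i\geq2$ let $c_i$ be $x_i$ or $y_i$
according as the $i$th atom is light or heavy. We obtain a pair of length $q$
whose target has weight $q\lfloor j/q\rfloor$ and dimension $\nu$. It is alive
at $j$, so $H_\nu(L_j(V'))\neq0$.

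For $m=0$ sharpness is known from Tuffley's calculation for
graphs~\cite{graphs03}, and can be seen as follows. If $X$ is a wedge of $k-1$
circles then $\phi$ is null-homotopic, so $K_{k-1}(1-\phi)$ has the homology of
$L_{k-1}(M)$. There are $k-1$ generators $x_i$, each of dimension and order
$1$, and $x_1\cdots x_{k-1}$ is the target of a pair alive at $k-1$. Hence
$H_{k-1}(\Exp{k}{X};\F_p)\neq0$.
\end{proof}

\subsection{Discussion}
\label{discuss.sec}

We first measure how far $c(k,m)$ lies above the bound of Mostovoy and Sadykov.

\begin{corollary}
\label{size.cor}
Let $m\geq1$ and $k\geq2$, and let $q_0$ be the least prime power with
$2q_0\geq k$.
\begin{enumerate}
\item
We have $\min\{2q_0+m-2,\;k+2m-2\}\leq c(k,m)\leq2q_0+m-2$. In particular
$c(k,m)=2q_0+m-2$ when $m\geq2q_0-k$, and $c(k,m)=k+m-2$ if and only if
$k=2q_0$.
\item
We have $c(k,m)\leq k+m-2+m\log_2(k-1)$.
\item
For fixed $m$ and $T$, the integers $k$ with $c(k,m)\leq k+T$ have density
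zero.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider $\nu_{p,q}(j,m)$ with $j\in\{k-1,k\}$, and put $g=a+s_p(n)$. If
$g\geq2$ then this number is at least $k-1+2m$, by~\eqref{basic.eq}. If $g=1$
then $q\leq j<2q$, so $q\geq q_0$ and the number is $2q+m-1$. There is a power
of $2$ in $[k/2,k)$, so $q_0\leq k-1<2q_0$, and the case $g=1$, $q=q_0$ does
occur for $j=k-1$. This proves~(1), and~(2) is contained in~\eqref{log.eq}.

For~(3) we may take $T$ to be a positive integer. Suppose that
$\nu_{p,q}(j,m)\leq k+T+1$. By~\eqref{basic.eq} we have $g\leq T+2$. The number
$N=q(a+n)$ is a sum of $g$ powers of $p$, and $2N=\nu_{p,q}(j,m)+a-mg$ lies
between $k$ and $k+T+1$. So it is enough to show that the sums of at most $T+2$
powers of a single prime have density zero. Of such sums up to $B$, the primes
$p\leq\sqrt B$ account for at most $\sqrt B(2+\log_2B)^{T+2}$. Each prime
between $\sqrt B$ and $B$ accounts for at most $(T+3)^2$, and larger primes
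give nothing new. The total is $o(B)$, since the primes have density zero.
\end{proof}

The lemmas of section~\ref{proof.sec} apply in all dimensions, and when $\phi$
is null-homotopic they give the whole of the homology. Two pieces of notation
are needed to state the result. For $i\geq1$ and $j\geq0$ let $S_{i,j}$ be the
Schur functor of the hook $(i,1^j)$, that is, the kernel of the Koszul map
\[
\Sym^i\otimes\Lambda^j\to\Sym^{i+1}\otimes\Lambda^{j-1}.
\]
The groups $\pi_*S_{i,j}(M)$ are its derived functors in the sense of Dold and
Puppe~\cite{dp61}, and depend only on the homology groups of $X$. Next, given a
prime $p$ and an entry $(\delta,q)$ of $\Gamma_d$, put $\xi=t^\delta s^q$,
$\eta=t^{\delta+1}s^{2q}$ and $\zeta=t^{h\delta+2}s^{2hq}$, with $h$ as in
Cartan's theorem, and let
\[
g_\ell(\delta,q)=
\begin{cases}
(1+\xi+\cdots+\xi^{h-1})(1+\eta)/(1-\zeta) & \mbox{if $\ell\leq q$,}\\
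(1+\xi^{h-1}\eta)/(1-\zeta) & \mbox{if $q<\ell\leq(h-1)q$,}\\
1 & \mbox{if $\ell>(h-1)q$.}
\end{cases}
\]
For $X$ of finite type define
\[
G_\ell=\prod_{d\geq1}\;\prod_{(\delta,q)\in\Gamma_d}
g_\ell(\delta,q)^{\dim H_d(X;\F_p)}.
\]

\begin{theorem}
\label{homology.th}
Let $X$ be a connected cell complex.
\begin{enumerate}
\item
If $X$ is a suspension then, with $R=\Z$,
\[
\widetilde H_r(\Exp{k}{X};\Z)\cong
\bigoplus_{\substack{i\geq1,\ j\geq0\\ i+2j\in\{k-1,k\}}}\pi_{r-j}S_{i,j}(M).
\]
\item
If $X$ has finite type and $\F$ is a field, then the graded vector space
$H_*(\Exp{k}{X};\F)$ depends only on $k$ and the graded algebra $H^*(X;\F)$.
\item
Suppose that $X$ has finite type, and either that $p=2$ or that all products in
$\widetilde H^*(X;\F_p)$ vanish. Then
\[
\sum_{k\geq1,\ r\geq0}\dim\widetilde H_r(\Exp{k}{X};\F_p)\,t^rs^k=
\frac{1+s}{1-s}\,\sum_{\ell\geq1}\frac{1-s^\ell}{1+ts^\ell}\,
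(G_\ell-G_{\ell+1}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The reduced diagonal of a suspension is null-homotopic, and hence so is $\phi$.
By Lemmas~\ref{model.lem} and~\ref{homotopy.lem} the homology in~(1) is that of
$L_k(M)\oplus L_{k-1}(M)$. The part of $L_k(M)$ of order $n\leq k$ is an exact
Koszul complex cut off above level $k-n$. If $k-n\geq n$ nothing is removed.
Otherwise its only Koszul homology is $S_{i,j}(M)$ in level $j=k-n$, where
$i=2n-k\geq1$. This proves~(1).

Over a field the homotopy class of $M\to M\otimes M$ is determined by the map
it induces on homotopy groups, which is dual to the cup product. So~(2) follows
from the same two lemmas.

Likewise $\phi$ is null-homotopic over $\F_p$ if products vanish. If $p=2$ then
$\phi$ is the map $v\mapsto v^2$, which is linear and natural in the simplicial
vector space. Every class in $\pi_dM$ is the image of a class under a linear
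map from $\F_2[S^d]/\F_2[*]$, where squaring is null-homotopic because $S^d$ is
a suspension for $d\geq1$. So $\phi$ is zero on homotopy groups, and again is
null-homotopic.

To prove~(3) it therefore remains to count pairs. Record an element of
dimension $r$ and weight $w$ by $t^rs^w$. By~\eqref{pairs.eq} the series
$g_\ell(\delta,q)$ counts $1$ together with both ends of each pair in $P(x)$ of
length at least $\ell$, and by Lemma~\ref{pairs.lem} the product $G_\ell$ does
the same for $P$. The targets of the pairs of length exactly $\ell$ are thus
counted by $(G_\ell-G_{\ell+1})/(1+ts^\ell)$. Each such pair is alive for
$\ell$ consecutive values of $k$, starting at the weight of its target, which
gives the factor $(1-s^\ell)/(1-s)$. The factor $1+s$ comes from
Lemma~\ref{model.lem}.
\end{proof}

Part~(3) applies at every prime to a suspension of finite type. It therefore
determines the connectivity of each individual space \Exp{k}{S^d}, even though
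a single sphere does not meet the rank condition of Theorem~\ref{main.th} once
$k>2$. For the circle the series is $(1+s)ts/(1-t^2s^2)$, in agreement with
Tuffley's theorem~\cite{circles02} that \Exp{k}{S^1}\ is homotopy equivalent to
whichever of $S^{k-1}$ and $S^k$ has odd dimension. For $S^2$ and $p=2$ the
coefficient of $s^3$ is $2t^4+t^5+t^6$, in agreement with the groups
$H_4=\Z\oplus\Z/2$ and $H_6=\Z$ of \Exp{3}{S^2}\ found in~\cite{surfaces03}.

Finally, the condition on products in part~(3) cannot be omitted. Let $p\geq5$
and compare $\mathbf{CP}^2$ with $S^2\vee S^4$. In both cases $\pi_*M$ has a
basis $\alpha,\beta$ in dimensions $2$ and $4$. We have
$\phi_*\beta=\alpha^2$ for the first space and $\phi_*=0$ for the second. The
complexes $K_2(1-\phi)$ and $K_3(1-\phi)$ involve only levels $0$ and $1$, and
as $6$ is invertible the homotopy groups of their summands are the
corresponding symmetric and tensor powers of $\pi_*M$. So $H_7(\Exp{3}{X};\F_p)$
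is the kernel of the Koszul differential on the span of $\alpha\otimes\beta$
and $\beta\otimes\alpha$. For the wedge both elements map to $\alpha\beta$,
while for $\mathbf{CP}^2$ they map to $\alpha\beta-\alpha^3$ and $\alpha\beta$.
Thus $H_7(\exp_3(S^2\vee S^4);\F_p)\cong\F_p$, but
$H_7(\exp_3\mathbf{CP}^2;\F_p)=0$.

\end{document}
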